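\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ddc}{i\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\title[An elliptic proof of the global $C^{2,\alpha}$ estimate]
{An Elliptic Proof of the Global $C^{2,\alpha}$ Estimate for\\
Complex $k$-Hessian Equations on K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Xu's theorem that the complex $k$-Hessian
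equation with a positive $C^\alpha$ density on a compact K\"ahler
manifold has a $C^{2,\alpha}$ solution, with an a priori bound. The
complex Hessian is estimated by maximizing one test function over a
finite family of approximate solutions. No flow is used.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a connected compact K\"ahler manifold $(M,\chi)$ of dimension
$n\ge2$, an integer $1\le k\le n$, and a smooth closed real
$(1,1)$-form $\omega$ whose eigenvalues $\lambda_\chi(\omega)$ lie in
\[
 \Gamma_k=\{\lambda\in\R^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.
\]
With $\omega_u=\omega+\ddc u$, the complex $k$-Hessian equation reads
\begin{equation}\label{eq:main}
 \omega_u^k\wedge\chi^{n-k}=e^G\chi^n,\qquad
 \lambda_\chi(\omega_u)\in\Gamma_k,\qquad \sup_Mu=0.
\end{equation}

For smooth $G$, the case $k=n$ is Yau's theorem \cite{Yau}. For
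general $k$ and $\omega=\chi$, Dinew--Ko{\l}odziej \cite{DK} solved
the equation by combining a Liouville theorem with the second order
estimate of Hou--Ma--Wu \cite{HMW}. Sz\'ekelyhidi \cite{Sz} treated
general $\omega$ and Hermitian $\chi$.

For $G\in C^\alpha$, the results of Tosatti--Wang--Weinkove--Yang
\cite{TWWY} and Chu \cite{Chu} reduce the $C^{2,\alpha}$ estimate to a
bound for $\Delta u$. The difficulty is to obtain this bound without
differentiating $G$. Li--Wang--Zheng \cite{LWZ} did so for $k=n$,
answering a question of Chen and Cheng, and Xu \cite{Xu} did so for all
$k$. Both use an auxiliary parabolic equation. Xu's argument involves a
Sobolev inequality for the linearized operator, a gradient estimate,
Moser iteration, restarts of the flow, and $W^{2,p}$ bounds.
Jin--Liu--Zhang \cite{JLZ} then found a shorter parabolic proof, based
on the maximum principle, which also covers Hermitian manifolds.

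The purpose of this note is to give a simpler, elliptic proof of Xu's
theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Xu}}]\label{thm:main}
Suppose that $0<\alpha<1$, $G\in C^\alpha(M)$ and
$\int_Me^G\chi^n=\int_M\omega^k\wedge\chi^{n-k}$. Then \eqref{eq:main}
has exactly one solution $u\in C^{2,\alpha}(M,\R)$, and
\begin{equation}\label{eq:target}
 \|u\|_{C^{2,\alpha}(M)}\le C(M,\chi,\omega,k,\alpha,\|G\|_{C^\alpha(M)}).
\end{equation}
\end{theorem}

Write $\lambda_1(v)$ for the largest eigenvalue of $\omega_v$. There
are three steps in the bound for $\lambda_1(u)$.

\begin{enumerate}
\item An upper bound for the density gives
$\sup|\partial v|^2\le\eps\sup\lambda_1(v)+C_\eps$ for every $\eps>0$.
We need no other information on gradients.

\item We carry out the Hou--Ma--Wu computation at a maximum point of
$\log\lambda_1(v)+W$, allowing an arbitrary smooth function $\eta$ with
$|\eta|\le1$ inside the weight $W$. This produces an upper bound for the
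linearized operator applied to $\eta$.

\item Let $u$ be a smooth solution, $t_j=2^{-j}t_0$, and let $G_j$ be a
regularization of $G$ at scale $\sqrt{t_j}$. We solve
\begin{equation}\label{eq:intro-aux}
 \omega_{u_j}^k\wedge\chi^{n-k}=e^{G_j+(u_j-u)/t_j}\chi^n,\qquad 0\le j\le J,
\end{equation}
where $G_J=G$ and $u_J=u$. Then $|u_j-u|\le Ct_j^{1+\alpha/2}$. We take
for $\eta$ a large multiple of $u_{j-1}-u_j$, call the resulting weight
$W_j$, and maximize
\[
 \log\lambda_1(u_j)+W_j+t_j^{\alpha/10}
\]
over both the point and the index $j$. If the eigenvalues are large,
step (2) excludes $j=0$. If $j\ge1$, the last term forces
$\lambda_1(u_j)$ to exceed $\lambda_1(u_{j-1})$ by a definite factor,
and strict concavity of $\log\sigma_k$ contradicts step (2).
\end{enumerate}

The closest earlier proof is that of \cite{JLZ}, and several ideas here
are not new. Approximation to order $t^{1+\alpha/2}$ comes from the flow
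of \cite{LWZ,Xu}, of which \eqref{eq:intro-aux} is one implicit Euler
step. Equations of this type were used by Rubinstein \cite{Ru} to
discretize flows and by Berman \cite{Be} to regularize envelopes. The
comparison of neighboring dyadic scales by strict concavity is from
\cite[Section 8]{Xu}. It is combined in \cite{JLZ} with a Hou--Ma--Wu
weight and with the inequality of step (1). For related uses of
compactness and interpolation see \cite{GS,ZZ}, and for the use of
finitely many mollification scales in interior estimates see
\cite{JLZ2}.

The simplification lies in step (3). The proof in \cite{JLZ} requires a
parabolic differential inequality that holds away from critical points,
a decay estimate and a gradient bootstrap along the flow, parabolic
regularity to continue the flow, a space-time barrier for each pair of
times $t,2t$, and a summation over these pairs. These parts are not
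caused by torsion, and here one maximum takes the place of all of them.
The Hou--Ma--Wu computation is then needed only at a critical point, and
we arrange it without the usual division into cases. We also prove step
(1) directly, whereas \cite{Xu,JLZ} quote a separate H\"older estimate
for the potential. Beyond textbook analysis, we use only G{\aa}rding's
theory of hyperbolic polynomials and the Evans--Krylov type theorem of
\cite{Chu}, which assumes a Laplacian bound. Even smooth solvability is
obtained along the way.

Section~\ref{sec:prelim} collects these tools. Steps (1), (2) and (3)
occupy Sections~\ref{sec:weak}, \ref{sec:hmw} and \ref{sec:bound}, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

For $k=1$, equation \eqref{eq:main} is the Poisson equation and
Theorem~\ref{thm:main} is classical Schauder theory. From now on
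$k\ge2$.

\subsection{Notation}
We also write $\Gamma_k$ for the set of Hermitian matrices with
eigenvalues in $\Gamma_k$. Eigenvalues are ordered as
$\lambda_1\ge\dots\ge\lambda_n$, and $|A|$ is the Frobenius norm. Put
\[
 F(A)=\log\frac{\sigma_k(A)}{\binom nk},\qquad A_v=\chi^{-1}\omega_v,
 \qquad \Lambda(v)=\max_M\lambda_1(v).
\]
A function $v$ is \emph{admissible} if $A_v\in\Gamma_k$ everywhere. In
that case $\omega_v^k\wedge\chi^{n-k}=e^{F(A_v)}\chi^n$, and the
linearized operator is $L_vh=DF(A_v)[\chi^{-1}\ddc h]$. In a unitary
frame diagonalizing $A_v$ at a point,
\[
 L_vh=\sum_iF_ih_{i\bar i},\qquad
 F_i=\frac{\sigma_{k-1}(\lambda|i)}{\sigma_k(\lambda)},\qquad
 \cF:=\sum_iF_i,
\]
where the indices after the bar are omitted from $\lambda$. We write
$\|\cdot\|$ for the supremum norm on $M$, and $\Delta h=\tr_\chi\ddc h$.
All constants may depend on $M,\chi,\omega,k$. Fix $\kappa>0$ such that
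$A_0-2\kappa I\in\Gamma_k$ on $M$, where $A_0=\chi^{-1}\omega$.

\subsection{The operator \texorpdfstring{$\log\sigma_k$}{log sigma k}}
By G{\aa}rding's theory \cite{Ga}, $\Gamma_k$ is an open convex cone of
matrices, it contains the positive definite ones, and it is a connected
component of $\{\sigma_k>0\}$. Moreover, for $A\in\Gamma_k$ and
Hermitian $B$ there are real numbers $\rho_1,\dots,\rho_k$ with
\[
 \sigma_k(sA+tB)=\sigma_k(A)\prod_a(s+t\rho_a)\qquad(s,t\in\R),
\]
and $B\in\Gamma_k$ exactly when all $\rho_a>0$. Thus, for
$A,B\in\Gamma_k$,
\begin{equation}\label{eq:roots}
 DF(A)[B]=\sum_a\rho_a>0,\qquad F(B)-F(A)=\sum_a\log\rho_a,\qquad
 DF(A)[A]=k.
\end{equation}
It follows that $F$ is concave, that $F(A+B)\ge F(A)$ for
$B\in\overline{\Gamma_k}$, and that admissible functions satisfy
\begin{equation}\label{eq:Lv}
 -L_vv=DF(A_v)[A_0]-k\ge\kappa\cF-k.
\end{equation}

The next lemma is a variant of \cite[Lemma 6.1]{Xu} and
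\cite[Lemmas 2.1, 2.2]{JLZ}, and is proved in the same way.

\begin{lemma}\label{lem:algebra}
Let $A,B\in\Gamma_k$ and $0<\eps\le1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $|A|<\tr A\le n\lambda_1$, and $F_i\ge1/\tr A$ for all $i$.
\item If $|B-A|\ge\eps\tr A$, then $DF(A)[B-A]\ge F(B)-F(A)+\eps^2/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $(\tr A)^2-|A|^2=2\sigma_2(A)>0$. If $F_i\tr A<1$, then
$\sigma_k(\lambda-se_i)=\sigma_k(\lambda)(1-sF_i)$ is positive for
$0\le s\le\tr A$. Hence $\lambda-(\tr A)e_i\in\Gamma_k$, which is
impossible because its entries sum to zero.

(2) If $|\rho_a-1|<\eps$ for all $a$, then both matrices
$\eps A\pm(B-A)$ lie in $\Gamma_k$. By (1) and the triangle inequality,
$2|B-A|<2\eps\tr A$, contrary to the assumption. So $|\rho_a-1|\ge\eps$
for some $a$, and \eqref{eq:roots} gives
\[
 DF(A)[B-A]-F(B)+F(A)=\sum_a(\rho_a-1-\log\rho_a)
 \ge\eps-\log(1+\eps)\ge\frac{\eps^2}4.\qedhere
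\]
\end{proof}

Since $\sigma_k$ is the sum of the principal $k\times k$ minors, for
diagonal $A\in\Gamma_k$ and any complex matrix $X$ we have
\[
 D^2F(A)[X,X^*]=\sum_{p,q}\frac{\partial^2F}{\partial\lambda_p\partial\lambda_q}
 X_{pp}\overline{X_{qq}}
 -\sum_{p\ne q}\frac{\sigma_{k-2}(\lambda|pq)}{\sigma_k(\lambda)}|X_{pq}|^2.
\]
By concavity, the first sum is nonpositive and the coefficients in the
second are nonnegative. Set $m_1=0$ and
$m_i=\sigma_{k-2}(\lambda|1i)/\sigma_k(\lambda)\ge0$ for $i>1$. Then
\begin{equation}\label{eq:second}
 -D^2F(A)[X,X^*]\ge\sum_im_i|X_{i1}|^2,\qquad
 F_i-F_1=(\lambda_1-\lambda_i)m_i.
\end{equation}

\subsection{Standard estimates}
Let $G\in C^\alpha(M)$ and $0<t\le1$. Mollifying at scale $\sqrt t$ in
charts, with a partition of unity, gives a smooth function $G^t$ with
\begin{equation}\label{eq:mollify}
 t^{-\alpha/2}\|G^t-G\|+\|G^t\|_{C^\alpha}+t\|G^t\|_{C^2}
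 \le C(\alpha)\|G\|_{C^\alpha}.
\end{equation}
The interior gradient estimate for the Poisson equation gives
$\|\partial h\|\le C(r^{-1}\|h\|+r\|\Delta h\|)$ for smooth $h$ and
$0<r\le1$. Taking $r^2=\|h\|/(\|\Delta h\|+\|h\|)$, we get
\begin{equation}\label{eq:interp}
 \|\partial h\|^2\le C\|h\|\,(\|\Delta h\|+\|h\|).
\end{equation}
Finally, we use the Evans--Krylov theorem in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{Chu}}]\label{thm:EK}
Let $0<\alpha<1$, and let $v$ be smooth and admissible with
$\|v\|\le b$, $\Delta v\le b$ and $\|F(A_v)\|_{C^\alpha}\le b$. Then
$\|v\|_{C^{2,\alpha}}\le C(\alpha,b)$.
\end{theorem}

\section{\texorpdfstring{$C^0$ estimate and a weak $C^1$ estimate}{C0 estimate and a weak C1 estimate}}
\label{sec:weak}

We use the Alexandrov--Bakelman--Pucci method, as in B{\l}ocki \cite{Bl}
and Sz\'ekelyhidi \cite{Sz}. The last paragraph of the proof is as in
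\cite[Lemma 2.4]{JLZ}.

\begin{proposition}\label{prop:weak}
If $v$ is smooth and admissible and $F(A_v)\le b$, then
$\osc_Mv\le C(b)$, and
\begin{equation}\label{eq:weak}
 \|\partial v\|^2\le\eps\Lambda(v)+C(b,\eps)\qquad\text{for every }\eps>0.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal U$ be the set of such functions with $\sup_Mv=0$. They
satisfy $\Delta v\ge-C$, so by Green's formula $\mathcal U$ is bounded
in $W^{1,1}$, and hence precompact in $L^1$. We claim that, for
$v\in\mathcal U$, smooth admissible $w$, and $0<\eps<1$,
\begin{equation}\label{eq:stability}
 \sup_M(w-v)\le\eps(1+2\|w\|)+C(b,\eps)\|w-v\|_{L^1}.
\end{equation}

Put $h=v-(1-\eps)w$. Take a coordinate ball $\{|z|\le1\}$ centered at a
minimum point of $h$, by translating a chart of a fixed finite atlas.
There is a fixed $a\in(0,1)$ with $a\,\ddc|z|^2\le\kappa\chi$. On this
ball let
\[
 f=h+a\eps|z|^2,\qquad P=\{D^2f\ge0,\ h\le\min h+\eps\},
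\]
where $D^2f$ is the real Hessian. If $p\in\R^{2n}$ and $|p|<a\eps$, then
$f-p\cdot z$ is larger on the boundary than at $0$. So it has an interior
minimum point, which lies in $P$ and satisfies $Df=p$. By the area
formula, $\int_P\det D^2f\ge c\eps^{2n}$. On $P$ we have
$N:=\chi^{-1}\ddc f\ge0$ and
\[
 A_v=(1-\eps)A_w+\eps\bigl(A_0-\kappa I-a\chi^{-1}\ddc|z|^2\bigr)
 +(\eps\kappa I+N).
\]
All three terms lie in $\Gamma_k$, so
$\sigma_k(A_v)\ge\sigma_k(\eps\kappa I+N)\ge(\eps\kappa)^{k-1}\tr N$.
This bounds the trace of $D^2f\ge0$, and hence its determinant, by
$C(b,\eps)$ on $P$. Therefore $P$ has volume at least $c(b,\eps)>0$.
Since $w-v\ge\sup_M(w-v)-\eps(1+2\|w\|)$ on $P$, integration over $P$
proves \eqref{eq:stability}.

Taking $w=0$ in \eqref{eq:stability} gives $\|v\|\le C(b)$. Taking
$v,w\in\mathcal U$, in both orders, then shows that $\mathcal U$ is
precompact in $C^0$. For $0<\eps<1$, fix a finite $\eps$-net of
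$\mathcal U$ in $C^0$, consisting of elements of $\mathcal U$. Given
$v\in\mathcal U$, choose $w$ in the net with $\|v-w\|\le\eps$. By
\eqref{eq:interp},
\[
 \|\partial v\|^2\le2\|\partial w\|^2+C\eps(\|\Delta v\|+\|\Delta w\|+1)
 \le C\eps\Lambda(v)+C(b,\eps).
\]
As $C$ is independent of $\eps$, this proves \eqref{eq:weak}.
\end{proof}

\section{Second order estimate at a maximum point}\label{sec:hmw}

Let $\varphi(q)=-\frac12\log(3-q)$. On $[-1,2]$ it satisfies
$\frac18\le\varphi'\le\frac12$ and $\varphi''=2(\varphi')^2$. Given
constants $\beta>0$ and $K\ge1+\|\partial v\|^2$, and a smooth function
$\eta$ with $\|\eta\|\le1$, define
\begin{equation}\label{eq:weight}
 W(v,\eta)=\varphi\Bigl(\eta+\frac{|\partial v|^2}K\Bigr)+\beta e^{-v}.
\end{equation}
For $\eta=0$, the following lemma is essentially the estimate of
\cite{HMW}.

\begin{lemma}\label{lem:hmw}
For each $b>0$ there are $\beta,C_1\ge1$ with the following property.
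Let $v$ be smooth and admissible with $\|v\|\le b$, put $g=F(A_v)$, and
let $K,\eta$ be as above. At any maximum point of
$\log\lambda_1(v)+W(v,\eta)$ where $\lambda_1\ge C_1K$, we have
\begin{equation}\label{eq:hmw}
 L_v\eta+\frac{\lambda_1}{4nK}
 \le C_1\Bigl(1+\frac{|\partial g|}{\sqrt K}
 +\frac{|\partial\bar\partial g|}{\lambda_1}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
In this proof $C$ and $C_2$ depend only on $M,\chi,\omega,k$. Take
holomorphic normal coordinates for $\chi$ at the maximum point, in which
$\Omega=\omega_v$ is diagonal at that point with entries
$\lambda_1\ge\dots\ge\lambda_n$. Write $L=L_v$, $W=W(v,\eta)$ and
\[
 \ell=\log\frac{\Omega_{1\bar1}}{\chi_{1\bar1}},\qquad
 q=\eta+\frac{|\partial v|^2}K,\qquad \psi=\beta e^{-v},\qquad
 E=\sum_iF_i\lambda_i^2.
\]
Near the point, $\ell$ is smooth and $\ell\le\log\lambda_1$, with
equality at the point. So $\ell+W$ has a local maximum there, and
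\begin{equation}\label{eq:critical}
 \ell_i=\psi v_i-\varphi'q_i,\qquad L\ell+LW\le0.
\end{equation}

Since $\Omega$ is closed,
$\partial_1\Omega_{i\bar1}=\partial_i\Omega_{1\bar1}=\lambda_1\ell_i$ and
$\partial_1\partial_{\bar1}\Omega_{i\bar i}
=\partial_i\partial_{\bar i}\Omega_{1\bar1}$. Apply
$\partial_1\partial_{\bar1}$ to $g=F(\chi^{-1}\Omega)$, and use
\eqref{eq:second} with $X=\partial_1\Omega$ and the bound
$|\lambda_i|\le n\lambda_1$. This gives
\[
 g_{1\bar1}\le\sum_iF_i\,\partial_i\partial_{\bar i}\Omega_{1\bar1}
 -\lambda_1^2\sum_im_i|\ell_i|^2+C\lambda_1\cF,
\]
and therefore
\begin{equation}\label{eq:Lell}
 L\ell\ge\frac{g_{1\bar1}}{\lambda_1}-C\cF-\sum_id_i|\ell_i|^2,\qquad
 d_i:=\max\{F_i-\lambda_1m_i,\,0\}.
\end{equation}

Next, $g_p=\sum_iF_i(v_{i\bar ip}+\partial_p\omega_{i\bar i})$ and
$v_{i\bar i}^2\ge\lambda_i^2/2-C$, so
\[
 L|\partial v|^2\ge\sum_iF_iv_{i\bar i}^2
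 +2\operatorname{Re}\sum_{i,p}F_iv_{i\bar ip}v_{\bar p}-CK\cF
 \ge\frac E2-2\sqrt K\,|\partial g|-CK\cF.
\]
Together with \eqref{eq:Lv}, this yields
\begin{equation}\label{eq:LW}
\begin{aligned}
 LW\ge{}&\varphi'\Bigl(L\eta+\frac E{2K}-\frac{2|\partial g|}{\sqrt K}\Bigr)
 +(\kappa\psi-C)\cF-k\psi\\
 &+\sum_iF_i\bigl(2(\varphi')^2|q_i|^2+\psi|v_i|^2\bigr).
\end{aligned}
\end{equation}

It remains to bound the last sum in \eqref{eq:Lell}. Clearly
$d_i\le F_i$. By \eqref{eq:second}, we have
$F_i-\lambda_1m_i=F_1-\lambda_im_i$, and $m_i\le F_i/\lambda_1$ whenever
$\lambda_i<0$. Hence also
\[
 d_i\le F_1+F_i\frac{|\lambda_i|}{\lambda_1}
 \le\frac{F_i}{2\psi}+\Bigl(1+\frac\psi2\Bigr)\frac E{\lambda_1^2}.
\]
By \eqref{eq:critical},
$|\ell_i|^2\le2(\varphi')^2|q_i|^2+2\psi^2|v_i|^2$. Using the first
bound for $d_i$ on the first term and the second bound on the second, we
obtain
\begin{equation}\label{eq:third}
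 \sum_id_i|\ell_i|^2\le\sum_iF_i\bigl(2(\varphi')^2|q_i|^2+\psi|v_i|^2\bigr)
 +(2\psi^2+\psi^3)\frac{KE}{\lambda_1^2}.
\end{equation}

Combining \eqref{eq:critical}--\eqref{eq:third} gives
\[
 \varphi'\Bigl(L\eta+\frac E{2K}\Bigr)+(\kappa\psi-C_2)\cF
 \le k\psi+\frac{|\partial g|}{\sqrt K}+\frac{|g_{1\bar1}|}{\lambda_1}
 +(2\psi^2+\psi^3)\frac{KE}{\lambda_1^2}.
\]
Fix $\beta\ge1$ with $\kappa\beta e^{-b}\ge C_2$, so that the term
containing $\cF$ can be dropped. Now $\psi\le\beta e^b$. If $C_1$ is
large and $\lambda_1\ge C_1K$, the last term is at most
$E/(32K)\le\varphi'E/(4K)$. Finally $E\ge F_1\lambda_1^2\ge\lambda_1/n$
by Lemma~\ref{lem:algebra}. Dividing by $\varphi'$ and enlarging $C_1$
proves \eqref{eq:hmw}.
\end{proof}

The smooth solutions we need now come from the usual continuity method;
for $\mu=0$ compare \cite{DK,Sz}.

\begin{corollary}\label{cor:solve}
For $\mu\ge0$ and $h\in C^\infty(M)$ there are a smooth admissible $v$
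and $\tau\in\R$ with $F(A_v)=\mu v+h+\tau$. If $\mu>0$, one can take
$\tau=0$.
\end{corollary}
\begin{proof}
Replace $h$ by $sh+(1-s)F(A_0)$, $0\le s\le1$, and require
$\int_Mv\chi^n=0$. For $s=0$, the pair $(v,\tau)=(0,0)$ is a solution.
The linearization $(\dot v,\dot\tau)\mapsto L_v\dot v-\mu\dot v-\dot\tau$
has index zero between the usual H\"older spaces, and is injective by the
strong maximum principle. So the set of solvable $s$ is open.

For closedness, let constants depend on $\mu$ and $h$. Evaluating the
equation at the extrema of $v$ gives $|\mu v+\tau|\le C$. Thus
$g=F(A_v)$ is bounded, and so are $v$ and $\tau$, by
Proposition~\ref{prop:weak}. Put $K=1+\|\partial v\|^2$. The equation
gives $|\partial g|\le C\sqrt K$ and
$|\partial\bar\partial g|\le C(1+\lambda_1)$. By Lemma~\ref{lem:hmw},
$\lambda_1\le CK$ at a maximum point of $\log\lambda_1+W(v,0)$. Since
$W$ is bounded, $\Lambda(v)\le CK$, and \eqref{eq:weak} bounds both
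$\Lambda(v)$ and $K$. Theorem~\ref{thm:EK} and Schauder estimates bound
all derivatives of $v$. Limits of solutions are admissible because $g$
is bounded below. So $s=1$ is solvable. If $\mu>0$, replace $v$ by
$v+\tau/\mu$.
\end{proof}

\section{A uniform bound for the largest eigenvalue}\label{sec:bound}

\begin{proposition}\label{prop:bound}
Let $u$ be a smooth solution of \eqref{eq:main} with
$\|G\|_{C^\alpha}\le b$. Then $\Lambda(u)\le C(\alpha,b)$.
\end{proposition}
\begin{proof}
Let $t_0\in(0,1)$ be small, to be fixed below, and put
\[
 t_j=2^{-j}t_0,\qquad \delta_j=t_j^{\alpha/10}.
\]
Since $G=F(A_u)$ is smooth, there is $J\ge1$ with $\|G\|_{C^2}\le1/t_J$.
The positive constants $c,C$ below depend only on
$M,\chi,\omega,k,\alpha,b$. In particular, they are independent of
$t_0$, $j$ and $J$.

\smallskip
\noindent\textbf{Step 1: the approximate solutions.}
Put $G_j=G^{t_j}$ for $0\le j<J$, and $G_J=G$. By \eqref{eq:mollify},
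\[
 \|G_j-G\|\le C\delta_j^5,\qquad \|G_j\|_{C^2}\le C/t_j,\qquad 0\le j\le J.
\]
Corollary~\ref{cor:solve} provides smooth admissible $u_0,\dots,u_J$ with
\begin{equation}\label{eq:aux}
 g_j:=F(A_{u_j})=G_j+\frac{u_j-u}{t_j},
\end{equation}
and we may take $u_J=u$. At a maximum point of $u_j-u$ we have
$A_{u_j}\le A_u$, so $g_j\le G$ and $u_j-u\le t_j(G-G_j)$. The reverse
inequalities hold at a minimum point. Hence
\begin{equation}\label{eq:close}
 \|u_j-u\|\le Ct_j\delta_j^5,\qquad \|g_j-G\|\le C\delta_j^5.
\end{equation}
With Proposition~\ref{prop:weak} for $u$, this gives
$\|u_j\|+\|g_j\|\le C$. Fix $\beta,C_1$ in Lemma~\ref{lem:hmw} for this
bound, and set
\[
 \Lambda=\max_{0\le j\le J}\Lambda(u_j),\qquad K=t_0\delta_0\Lambda.
\]
We will show that, for a suitable $t_0=t_0(\alpha,b)$,
\begin{equation}\label{eq:claim}
 K<1+\max_{0\le j\le J}\|\partial u_j\|^2.
\end{equation}
This is enough. Indeed, \eqref{eq:weak} with $\eps=t_0\delta_0/2$ bounds
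the right side by $K/2+C(\alpha,b)$, and then
$\Lambda(u)\le\Lambda\le C(\alpha,b)$.

\smallskip
\noindent\textbf{Step 2: the weights.}
Suppose that \eqref{eq:claim} fails. Then $\Lambda\ge K\ge1$, and this
$K$ may be used in \eqref{eq:weight} for every $u_j$.
Lemma~\ref{lem:algebra} gives
$\|\partial\bar\partial(u_j-u)\|\le C\Lambda$, so differentiating
\eqref{eq:aux} yields
\begin{equation}\label{eq:dg}
 \|\partial g_j\|\le C\sqrt K/t_j,\qquad
 \|\partial\bar\partial g_j\|\le C\Lambda/t_j.
\end{equation}
By \eqref{eq:interp}, \eqref{eq:close} and $t_j\delta_j\le t_0\delta_0$,
\begin{equation}\label{eq:gradclose}
 \|\partial(u_j-u)\|^2\le Ct_j\delta_j^5\Lambda\le C\delta_j^4K.
\end{equation}
Define
\[
 \eta_0=0,\qquad \eta_j=\frac{u_{j-1}-u_j}{t_j\delta_j^3}\quad(1\le j\le J).
\]
By \eqref{eq:close}, $\|\eta_j\|\le C\delta_j^2\le1$ when $t_0$ is small.
So $W_j=W(u_j,\eta_j)$ is defined. By \eqref{eq:gradclose}, the functions
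$|\partial u_j|^2/K$ and $|\partial u|^2/K$ differ by at most
$C\delta_j^2$. Hence $\|W_j-W(u,0)\|\le C\delta_j^2$, and
\begin{equation}\label{eq:Wclose}
 \|W_j\|\le C,\qquad \|W_j-W_{j-1}\|\le C\delta_j^2\quad(j\ge1).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the maximum.}
Let $(x,j)\in M\times\{0,\dots,J\}$ maximize
\[
 Q(x,j)=\log\lambda_1(u_j)(x)+W_j(x)+\delta_j.
\]
From now on everything is evaluated at $x$. Since the weights are
bounded, $\lambda_1(u_j)\ge c\Lambda$. Thus
$\lambda_1(u_j)/K\ge c/(t_0\delta_0)\ge C_1$ when $t_0$ is small.
Lemma~\ref{lem:hmw} applies to $u_j$ and $\eta_j$, and with
\eqref{eq:dg} it gives
\begin{equation}\label{eq:upper}
 L_{u_j}\eta_j+\frac c{t_0\delta_0}\le\frac C{t_j}.
\end{equation}

If $j=0$, then $\eta_0=0$ and \eqref{eq:upper} says that
$c\le C\delta_0$.

If $j\ge1$, then $Q(x,j)\ge Q(x,j-1)$ and \eqref{eq:Wclose} give, for
small $t_0$,
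\[
 \log\frac{\lambda_1(u_j)}{\lambda_1(u_{j-1})}
 \ge(2^{\alpha/10}-1)\delta_j-C\delta_j^2\ge c\delta_j.
\]
Consequently
\[
 |A_{u_{j-1}}-A_{u_j}|\ge\lambda_1(u_j)-\lambda_1(u_{j-1})
 \ge c\delta_j\tr A_{u_j}.
\]
By Lemma~\ref{lem:algebra}(2) and \eqref{eq:close},
\[
 L_{u_j}(u_{j-1}-u_j)\ge g_{j-1}-g_j+c\delta_j^2\ge c\delta_j^2-C\delta_j^5.
\]
For small $t_0$ it follows that $L_{u_j}\eta_j\ge c/(t_j\delta_j)$, and
\eqref{eq:upper} gives $c\le C\delta_j\le C\delta_0$.

In both cases $c\le Ct_0^{\alpha/10}$, which is false once $t_0$ is
small enough. Every smallness condition on $t_0$ involved only
$M,\chi,\omega,k,\alpha,b$. This proves \eqref{eq:claim}, and with it
the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0<t\le1$, let $G^t$ be as in \eqref{eq:mollify}.
Corollary~\ref{cor:solve} with $\mu=0$ gives a smooth admissible $u^t$
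and a constant $\tau_t$ with
\[
 F(A_{u^t})=G^t+\tau_t,\qquad \sup_Mu^t=0.
\]
By Stokes' theorem,
$e^{\tau_t}\int_Me^{G^t}\chi^n=\int_M\omega^k\wedge\chi^{n-k}
=\int_Me^G\chi^n$, so $|\tau_t|\le\|G^t-G\|$. Thus $G^t+\tau_t$ has
$C^\alpha$ norm at most $C\|G\|_{C^\alpha}$ and tends to $G$ uniformly
as $t\to0$. Propositions~\ref{prop:weak} and~\ref{prop:bound} bound
$\|u^t\|$ and $\Delta u^t$. By Theorem~\ref{thm:EK}, the functions $u^t$
satisfy \eqref{eq:target} uniformly in $t$.

Along a sequence $t\to0$ they converge in $C^2$ to a function
$u\in C^{2,\alpha}(M)$ with the same bound. We have $\sup_Mu=0$,
$A_u\in\overline{\Gamma_k}$ and $\sigma_k(A_u)=\binom nke^G>0$. Hence
$u$ is admissible and solves \eqref{eq:main}.

If $u'$ is another solution, then $su+(1-s)u'$ is admissible for
$0\le s\le1$, and $u-u'$ is annihilated by the elliptic operator
$\int_0^1L_{su+(1-s)u'}\,ds$. By the strong maximum principle $u-u'$ is
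constant, and the normalization gives $u=u'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} R.~J. Berman, \emph{From Monge--Amp\`ere equations to
envelopes and geodesic rays in the zero temperature limit}, Math. Z.
\textbf{291} (2019), 365--394.

\bibitem{Bl} Z.~B{\l}ocki, \emph{On uniform estimate in Calabi--Yau
theorem}, Sci. China Ser. A \textbf{48} (2005), suppl., 244--247.

\bibitem{Chu} J.~Chu, \emph{$C^{2,\alpha}$ regularities and estimates
for nonlinear elliptic and parabolic equations in geometry}, Calc. Var.
Partial Differential Equations \textbf{55} (2016), Art.~8.

\bibitem{DK} S.~Dinew and S.~Ko{\l}odziej, \emph{Liouville and
Calabi--Yau type theorems for complex Hessian equations}, Amer. J. Math.
\textbf{139} (2017), 403--415.

\bibitem{Ga} L.~G{\aa}rding, \emph{An inequality for hyperbolic
polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{GS} B.~Guo and J.~Song, \emph{Stability and gradient estimates
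for fully nonlinear elliptic equations on Hermitian manifolds},
arXiv:2609.39726.

\bibitem{HMW} Z.~Hou, X.-N. Ma, and D.~Wu, \emph{A second order estimate
for complex Hessian equations on a compact K\"ahler manifold}, Math.
Res. Lett. \textbf{17} (2010), 547--561.

\bibitem{JLZ} X.~Jin, J.~Liu, and X.~Zhang, \emph{Global $C^{2,\alpha}$
estimates for complex $k$-Hessian equations on compact Hermitian
manifolds}, arXiv:2612.15060.

\bibitem{JLZ2} X.~Jin, J.~Liu, and X.~Zhang, \emph{Interior regularity
of real and complex $k$-Hessian equations}, arXiv:2612.06142.

\bibitem{LWZ} H.~Li, B.~Wang, and K.~Zheng, \emph{Global $C^{2,\alpha}$
estimate for complex Monge--Amp\`ere equations on compact K\"ahler
manifolds}, arXiv:2610.14870.

\bibitem{Ru} Y.~A. Rubinstein, \emph{Some discretizations of geometric
evolution equations and the Ricci iteration on the space of K\"ahler
metrics}, Adv. Math. \textbf{218} (2008), 1526--1565.

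\bibitem{Sz} G.~Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations
on compact Hermitian manifolds}, J. Differential Geom. \textbf{109}
(2018), 337--378.

\bibitem{TWWY} V.~Tosatti, Y.~Wang, B.~Weinkove, and X.~Yang,
\emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in
complex and almost complex geometry}, Calc. Var. Partial Differential
Equations \textbf{54} (2015), 431--453.

\bibitem{Xu} Y.~Xu, \emph{Global $C^{2,\alpha}$ estimates for complex
$k$-Hessian equations on K\"ahler manifolds}, arXiv preprint, November
2026.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact
K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm.
Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem{ZZ} J.~Zhang and X.~Zhang, \emph{The interpolation method for
the complex Hessian equation on compact K\"ahler manifolds},
arXiv:2610.07852.

\end{thebibliography}
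\end{document}
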